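\documentclass[reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newcommand{\stirling}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\stirlingsec}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eee}{{\rm e}}
\newcommand{\todistr}{\overset{d}{\longrightarrow}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Lah}{Lah}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Lah distribution and finite differences]{Lah distribution: finite differences, independent summands, and thresholds for convex hulls of random walks}
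\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kabluchko and Marynych proved central limit theorems for the Lah distribution and located the neighborliness thresholds for convex hulls of high-dimensional random walks. We give a short proof of these results. A classical remark on finite differences shows that the nonzero zeroes of the Lah generating polynomial have negative real parts, as they conjectured. Hence a Lah variable is a sum of independent variables with values in $\{0,1,2\}$, and the Berry--Esseen inequality gives the central limit theorem in all their regimes at once. One of the summands is a fair coin. After its removal, the normalized expected face number of the convex hull is exactly the distribution function of the remaining sum.
\end{abstract}

\keywords{Lah distribution, Stirling numbers, finite differences, zeroes of polynomials, central limit theorem, random walks, convex hulls, neighborliness, threshold phenomena}
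\subjclass[2010]{Primary: 11B73, 60C05; Secondary: 60D05, 60F05, 60F10, 30C15}

\maketitle
\tableofcontents

\section{Introduction and summary of main results}

\subsection{Introduction}
This paper gives a short route to the limit theorems and threshold phenomena found by Kabluchko and Marynych~\cite{KM}. Their distribution is built from the Stirling numbers $\stirling{n}{j}$ and $\stirlingsec{j}{k}$ of the first and second kind. Put
$$
R(y):=y(y+1)\cdots(y+n-1),\qquad \Delta g(y):=g(y+1)-g(y),
$$
and let $[x^n]$ denote the extraction of a Taylor coefficient. We use the textbook identities~\cite[Chapters~6 and~7]{GKP}
\begin{gather}
R(y)=\sum_{j=1}^n\stirling{n}{j}y^j,\qquad \Delta^k[y^j](0)=k!\stirlingsec{j}{k},\label{eq:stirling}\\
\frac{j!}{n!}\stirling{n}{j}=[x^n]\Big(\log\frac1{1-x}\Big)^j,\qquad \frac{k!}{j!}\stirlingsec{j}{k}=[x^j](\eee^x-1)^k.\label{eq:egf}
\end{gather}

\begin{definition}
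For integers $1\le k\le n$, we write $X=\Lah(n,k)$ for a random variable with
$$
\P[X=j]=\frac1{L(n,k)}\stirling{n}{j}\stirlingsec{j}{k},\quad k\le j\le n,\qquad\text{where } L(n,k)=\frac{n!}{k!}\binom{n-1}{k-1}.
$$
Its mean and variance are denoted by $\mu$ and $\sigma^2$.
\end{definition}

The principal limit theorem of~\cite{KM}, Theorem~5.1 there, says that $X$ is asymptotically normal when $k\sim\alpha n$ with $\alpha\in(0,1)$. Its proof represents $X$ by records on a random composition. It then combines a multivariate limit theorem for the block counts, based on Holst's conditional limit theorem~\cite{Holst}, with Donsker's theorem, a random time change and a truncation argument. A saddle-point alternative is outlined in~\cite{KM} without details, and fixed $k$ and $k=o(n)$ are each treated by a different method. Later, Kabluchko and Steigenberger~\cite{KS} found closed formulas for $\mu$ and $\sigma^2$. Iksanov, Kabluchko, Marynych and Wachtel~\cite[Section~7]{IKMW} proved central limit theorems for a larger family and in further regimes, again by way of random compositions.

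\subsection{Convex hulls of random walks}\label{subsec:hulls}
Let $n>d$. Consider a walk $S_0=0,S_1,\ldots,S_{n-1}$ in $\R^d$ with exchangeable increments, such that any $d$ of the vectors $S_1,\ldots,S_{n-1}$ are a.s.\ linearly independent. Independent increments with a common density are an example. For $1\le k\le d$, let $f_{k-1}$ count the $(k-1)$-dimensional faces of $C_{n-1,d}:=\conv(S_0,\ldots,S_{n-1})$. Every such face is determined by $k$ of its vertices, so $f_{k-1}\le\binom nk$. In the case of equality the polytope is called \emph{$k$-neighborly}. Kabluchko, Vysotsky and Zaporozhets~\cite{KVZ} proved that
$$
\E f_{k-1}=\frac{2(k-1)!}{(n-1)!}\sum_{l\ge0}\stirling{n}{d-2l}\stirlingsec{d-2l}{k}.
$$
As in~\cite{KM}, this is the only geometric input. It is equivalent to
\begin{equation}\label{eq:F}
F:=\frac{\E f_{k-1}}{\binom nk}=2\,\P[X\in\{d,d-2,d-4,\ldots\}].
\end{equation}
A \emph{weak threshold} separates $F\to1$ from $F\to0$. A \emph{strong threshold} separates $D\to0$ from $D\to\infty$, where $D:=\binom nk-\E f_{k-1}$. Such transitions were first found, for projections of simplices, by Vershik and Sporyshev~\cite{VS} and by Donoho and Tanner~\cite{DT}.

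\subsection{Summary of results}
Let $\Phi$ be the standard normal distribution function. Theorem numbers in~\cite{KM} refer to its arXiv version.
\begin{itemize}
\item[(a)] In Section~\ref{sec:basic} we prove Conjecture~3.11 of~\cite{KM} on the zeroes of $\E t^X$. It implies that $X$ is a sum of independent variables with values in $\{0,1,2\}$.
\item[(b)] In Section~\ref{sec:limit} we deduce that, for all $1\le k<n$,
$$
\sup_{x\in\R}\Big|\P[X\le x]-\Phi\Big(\frac{x-\mu}{\sigma}\Big)\Big|\le\frac{12}{\sigma}.
$$
Together with the formulas for $\mu$ and $\sigma^2$, this gives Theorems~4.2, 5.1 and~5.12 of~\cite{KM}.
\item[(c)] In Section~\ref{subsec:weak} we show that, for all $1\le k\le d<n$,
$$
\Big|F-\Phi\Big(\frac{d-\mu}{\sigma}\Big)\Big|\le\frac{13}{\sigma}.
$$
This gives the weak thresholds and their critical windows, Theorems~6.2, 6.5 and~6.10 of~\cite{KM}.
\item[(d)] The strong thresholds, Theorems~6.3 and~6.7 of~\cite{KM}, follow in Section~\ref{subsec:strong} from two tail estimates proved in Section~\ref{subsec:tails}. Parts (a)--(c) do not use these estimates.
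\end{itemize}
No result of~\cite{KM} is assumed. We need no compositions, conditional limit theorems, saddle points or unimodality. The finer results of~\cite{KM}, such as the local limit theorem for fixed $k$, are not needed and are not reproved.

Several ingredients are known. The argument of Lemma~\ref{lem:shift} goes back to P\'olya~\cite{Polya} and de Bruijn~\cite{dB}; see~\cite{KTV} for the half-plane version and its history, and~\cite{PS} for a combinatorial use. Reading the factors of a generating polynomial as independent summands is Harper's method~\cite{Harper}, in the form given by Lebowitz, Pittel, Ruelle and Speer~\cite[Section~3]{LPRS}. Kabluchko and Marynych pointed out that their conjecture would make this method available. To our knowledge, two steps are new. The first is to apply Lemma~\ref{lem:shift} to $y\mapsto R(ty)$, with $t$ frozen. The second is to use the zero at $t=-1$ to remove the parity restriction from~\eqref{eq:F}.

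\section{Basic properties of the Lah distribution}\label{sec:basic}

Since $\Delta R(y)=n(y+1)\cdots(y+n-1)$, iteration gives
\begin{equation}\label{eq:DeltaR}
\Delta^rR(y)=\frac{n!}{(n-r)!}\,(y+r)(y+r+1)\cdots(y+n-1),\qquad 0\le r\le n.
\end{equation}
In particular, $N:=\Delta^kR(0)=k!\,L(n,k)$. By~\eqref{eq:stirling}, the generating polynomial of $X$ is
\begin{equation}\label{eq:P}
P(t):=\E t^X=\frac1N\,\Delta^k[R(ty)](0)=\frac1N\sum_{i=0}^k(-1)^{k-i}\binom ki R(ti),
\end{equation}
where $\Delta$ acts on the variable $y$.

\subsection{Zeroes of the generating function}

\begin{lemma}\label{lem:shift}
If all zeroes of a nonconstant complex polynomial $g$ satisfy $\Re z\le c$, then all zeroes of $\Delta g$ satisfy $\Re z\le c-\frac12$.
\end{lemma}
\begin{proof}
Let $\Re y>c-\frac12$. For every zero $z$ of $g$,
$$
|y+1-z|^2-|y-z|^2=2\Re(y-z)+1>0.
$$
Taking the product over the zeroes gives $|g(y+1)|>|g(y)|$, so $\Delta g(y)\ne0$.
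\end{proof}

\begin{proposition}[Location of the zeroes]\label{prop:zeroes}
Every zero $t\neq0$ of $P$ has negative real part. If $k<n$, then $P(-1)=0$.
\end{proposition}
\begin{proof}
Let $t\ne0$ and $\Re t\ge0$. The polynomial $y\mapsto R(ty)$ has degree $n\ge k$, and its zeroes $0,-1/t,\ldots,-(n-1)/t$ lie in $\{\Re y\le0\}$. Each application of $\Delta$ lowers the degree by exactly one, so Lemma~\ref{lem:shift} can be applied $k$ times. Thus the zeroes of $\Delta^k[R(ty)]$ lie in $\{\Re y\le-k/2\}$. In particular $y=0$ is not one of them, and $P(t)\ne0$ by~\eqref{eq:P}.

If $k<n$, then $R(-i)=0$ for $i=0,\ldots,k$, so every term of~\eqref{eq:P} vanishes at $t=-1$.
\end{proof}

\begin{theorem}[Independent summands]\label{theo:sum}
Let $1\le k<n$. Then $X$ has the same distribution as $Z+Y$, where $\P[Z=0]=\P[Z=1]=\frac12$, and $Y$ is independent of $Z$ and is a finite sum of independent variables with values in $\{0,1,2\}$.
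\end{theorem}
\begin{proof}
Since $P$ is real and $P(1)=1$, it is a product of factors
$$
\frac{t-z}{1-z}\qquad\text{and}\qquad\frac{t^2-2t\Re z+|z|^2}{|1-z|^2},
$$
which correspond to the real zeroes and to the pairs of non-real zeroes. As $\Re z\le0$, each factor has nonnegative coefficients with sum $1$. It is therefore the generating function of a law on $\{0,1,2\}$. The zero $z=-1$ contributes $(1+t)/2=\E t^Z$.
\end{proof}

From now on we take $X=Z+Y$.

\subsection{Expectation and variance}
The next formulas appear in~\cite[Section~3.1]{KS}. We derive them from~\eqref{eq:P}.

\begin{proposition}[Exact formulas]\label{prop:moments}
With $m:=n-k+1$, $A:=\sum_{i=k}^n i^{-1}$ and $B:=\sum_{i=k}^n i^{-2}$,
\begin{equation}\label{eq:moments}
\mu=\frac{kn}{m}A,\qquad
\sigma^2=\frac{kn}{m(m+1)}\Big((n+k)A-(kn+1)B-\Big(\frac{kn}m-1\Big)A^2\Big).
\end{equation}
\end{proposition}
\begin{proof}
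By~\eqref{eq:DeltaR},
$$
u(z):=\frac{\Delta^{k-1}R(1+z)}{N}=\frac nm\prod_{i=k}^n\Big(1+\frac zi\Big),\qquad
v(z):=\frac{\Delta^{k-2}R(2+z)}{N}=\frac{n+1+z}{m+1}\,u(z),
$$
where $v$ is needed only for $k\ge2$. Thus $u'(0)=\frac nmA$ and $u''(0)=\frac nm(A^2-B)$. Differentiate the sum in~\eqref{eq:P} at $t=1$, and use $i\binom ki=k\binom{k-1}{i-1}$ and $i^2\binom ki=k\binom{k-1}{i-1}+k(k-1)\binom{k-2}{i-2}$. This gives $\mu=P'(1)=ku'(0)$ and
$$
P''(1)=ku''(0)+k(k-1)v''(0)=\frac{kn}{m(m+1)}\big((kn+1)(A^2-B)+2(k-1)A\big),
$$
because $m+1+(k-1)(n+1)=kn+1$. Now insert this into $\sigma^2=P''(1)+\mu-\mu^2$.
\end{proof}

Define $h(x):=x\log x/(x-1)$, with $h(1):=1$. Since $h'(x)=(x-1-\log x)/(x-1)^2$, the function $h$ is an increasing bijection of $(0,\infty)$ onto itself. For $\alpha\in(0,1)$ put
$$
s^2(\alpha):=-\frac{\alpha}{1-\alpha}-\frac{\alpha(1+\alpha)\log\alpha}{(1-\alpha)^2}-\frac{\alpha^2\log^2\alpha}{(1-\alpha)^3}
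=\frac{(h(\alpha)-\alpha)(1-h(\alpha))}{1-\alpha}.
$$
This is positive, since $-\log\alpha>1-\alpha$ and $h(\alpha)<h(1)=1$.

\begin{corollary}[Asymptotics]\label{cor:asympt}
Let $n\to\infty$.
\begin{itemize}
\item[(a)] If $k=o(n)$, then $\mu\sim\sigma^2\sim k\log(n/k)$. For fixed $k$ we have $\mu=k\log n+O(1)$.
\item[(b)] If $k\sim\alpha n$ with $\alpha\in(0,1)$, then $\mu\sim h(\alpha)n$ and $\sigma^2\sim s^2(\alpha)n$.
\end{itemize}
\end{corollary}
\begin{proof}
In case (a), $n/m=1+O(k/n)$, $A=\log(n/k)+O(1)\to\infty$ and $B\le2/k$. The outer bracket in~\eqref{eq:moments} equals $(n+k)A+O(n)+O(kA^2)\sim nA$, because $kA/n\to0$. In case (b), substitute $m\sim(1-\alpha)n$, $A\to-\log\alpha$ and $nB\to(1-\alpha)/\alpha$ into~\eqref{eq:moments}.
\end{proof}

\section{Limit theorems for the Lah distribution}\label{sec:limit}

\subsection{Central limit theorem}

\begin{theorem}[CLT in all regimes]\label{theo:clt}
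For all $1\le k<n$,
\begin{equation}\label{eq:BE}
\sup_{x\in\R}\Big|\P[X\le x]-\Phi\Big(\frac{x-\mu}{\sigma}\Big)\Big|\le\frac{12}{\sigma}.
\end{equation}
In particular, the following statements hold as $n\to\infty$.
\begin{itemize}
\item[(a)] If $k$ is fixed, then $(X-k\log n)/\sqrt{k\log n}\todistr{\rm N}(0,1)$.
\item[(b)] If $k=o(n)$, then $(X-\mu)/\sqrt{k\log(n/k)}\todistr{\rm N}(0,1)$, and $X/(k\log(n/k))\to1$ in $L^2$.
\item[(c)] If $k\sim\alpha n$ with $\alpha\in(0,1)$, then $(X-\mu)/\sqrt n\todistr{\rm N}(0,s^2(\alpha))$.
\end{itemize}
\end{theorem}
\begin{proof}
By Theorem~\ref{theo:sum}, $\sigma>0$ and $X-\mu$ is a sum of independent centered variables $\eta_i$ with $|\eta_i|\le2$. The Berry--Esseen inequality~\cite[Section~XVI.5, Theorem~2]{Feller} bounds the left-hand side of~\eqref{eq:BE} by $6\sigma^{-3}\sum_i\E|\eta_i|^3$, and $\sum_i\E|\eta_i|^3\le2\sigma^2$. Parts (a)--(c) now follow from Corollary~\ref{cor:asympt}.
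\end{proof}

\subsection{Tail estimates}\label{subsec:tails}
This subsection is used only for the strong thresholds. The first computation is the real-variable case of the one in~\cite[Section~4.2]{KM}.

\begin{proposition}[Constant $k$]\label{prop:tail_const}
For fixed $k$ and $x>1$, as $n\to\infty$,
$$
\P[X\ge xk\log n]=n^{-k(x\log x-x+1)+o(1)}.
$$
\end{proposition}
\begin{proof}
We have $N\sim(n-1)!\,n^k/\Gamma(k)$, and $R(y)\sim(n-1)!\,n^y/\Gamma(y)$ for $y>0$. So for $t>0$ the term $i=k$ dominates~\eqref{eq:P}, and $P(t)\sim n^{k(t-1)}\Gamma(k)/\Gamma(kt)$. Hence $(k\log n)^{-1}\log\E\eee^{zX}\to\eee^z-1$ for every real $z$. The G\"artner--Ellis theorem~\cite[Theorem~2.3.6]{DZ} states that, when such a limit is finite and differentiable on $\R$, a large deviation principle holds with its Legendre transform as the rate. Thus $X/(k\log n)$ satisfies this principle with speed $k\log n$ and rate $x\log x-x+1$. The rate is continuous and increasing on $[1,\infty)$, which gives the claim.
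\end{proof}

For $k\sim\alpha n$ we estimate the two Stirling numbers separately, as in~\cite{KM}. Instead of the asymptotic expansions quoted there, the following standard consequence of Cram\'er's change of measure is enough.

\begin{lemma}\label{lem:tilt}
Let $G(x)=\sum_{i\ge1}c_ix^i$ with all $c_i>0$, and let $r>0$ be smaller than its radius of convergence. Then $[x^M]G(x)^K\le G(r)^Kr^{-M}$ for all positive integers $K,M$. If $K\to\infty$ and $M/K\to\nu:=rG'(r)/G(r)$, then the ratio of the two sides is $\eee^{o(K)}$.
\end{lemma}
\begin{proof}
Let $T_K$ be the sum of $K$ independent variables with the law $p_i=c_ir^i/G(r)$, whose mean is $\nu>1$. The ratio of the left side to the right side is $\P[T_K=M]\le1$.

Fix an integer $w>\nu$ and $\delta\in(0,1)$, and put $K':=\lfloor\delta K\rfloor$. By the law of large numbers, $(M-T_{K-K'})/K'\to\nu$ in probability. So $M-T_{K-K'}\in[K',wK']$ with probability tending to $1$. Every integer in this interval is a sum of $K'$ numbers from $\{1,\ldots,w\}$. Therefore $\P[T_K=M]\ge(1-o(1))(\min_{i\le w}p_i)^{K'}$. Since $\delta$ is arbitrary, the claim follows.
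\end{proof}

For $0<\alpha<\beta<1$ define
\begin{gather}
a:=h^{-1}(\beta)\in(0,1),\qquad b:=h^{-1}(\beta/\alpha)>1,\qquad \tau:=\frac{\log b}{\log(1/a)},\notag\\
J=J(\alpha,\beta):=\log(1-a)-\alpha\log(b-1)+\beta\log\tau.\label{eq:J}
\end{gather}
In terms of the rate function $I_\alpha$ of~\cite[Theorem~5.9]{KM}, this is $J=I_\alpha(\beta)+\alpha\log\alpha+(1-\alpha)\log(1-\alpha)$.

\begin{proposition}[Linearly growing $k$]\label{prop:tail_lin}
The numbers $q_j:=\binom{n-1}{k-1}\P[X=j]$ satisfy
\begin{equation}\label{eq:q}
q_j\le(1-a)^{-n}(b-1)^k\tau^{-j},\qquad k\le j\le n.
\end{equation}
If $k\sim\alpha n$ and $j\sim\beta n$, then both sides equal $\eee^{-nJ+o(n)}$.
\end{proposition}
\begin{proof}
The number $q_j$ is the product of the two coefficients in~\eqref{eq:egf}. Apply Lemma~\ref{lem:tilt} to the first with $r=1-a$, for which $\nu=1/h(a)=1/\beta$. Apply it to the second with $r=\log b$, for which $\nu=h(b)=\beta/\alpha$.
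\end{proof}

\begin{remark}
Since $h(1/a)=\beta/a$, the number $\tau-1$ has the sign of $\beta-h(\alpha)$. Summing~\eqref{eq:q} and using Stirling's formula, we see that for $j\sim\beta n$ the quantity $\eee^{-nI_\alpha(\beta)+o(n)}$ equals $\P[X\ge j]$ if $\beta>h(\alpha)$, and equals $\P[X\le j]$ if $\beta<h(\alpha)$. These are the large deviation asymptotics of~\cite[Section~5.3]{KM}.
\end{remark}

\section{Threshold phenomena for convex hulls of random walks}

We keep the assumptions and notation of Section~\ref{subsec:hulls}. In all limit statements $d\to\infty$, and $n$ and $k$ are functions of $d$ with $1\le k\le d<n$.

\subsection{Face numbers and weak thresholds}\label{subsec:weak}

\begin{theorem}[Expected face numbers]\label{theo:faces}
With $Y$ as in Theorem~\ref{theo:sum}, we have $F=\P[Y\le d]$. Consequently,
\begin{equation}\label{eq:sandwich}
\P[X\le d]\le F\le\P[X\le d+1]\qquad\text{and}\qquad\Big|F-\Phi\Big(\frac{d-\mu}{\sigma}\Big)\Big|\le\frac{13}{\sigma}.
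\end{equation}
\end{theorem}
\begin{proof}
Conditioning on $Z$ in~\eqref{eq:F} gives
$$
F=\P[Y\in\{d,d-2,\ldots\}]+\P[Y\in\{d-1,d-3,\ldots\}]=\P[Y\le d].
$$
The first part of~\eqref{eq:sandwich} holds because $X-1\le Y\le X$. The second follows from the first, from~\eqref{eq:BE} and from $0\le\Phi'\le1$.
\end{proof}

\begin{theorem}[Weak thresholds]\label{theo:weak}
Let $c\in\R$, $\eps>0$ and $\alpha\in(0,1)$ be constants.
\begin{itemize}
\item[(a)] Let $k$ be fixed and $(\log n)/d\to\gamma\in[0,\infty]$. Then $F\to1$ if $\gamma<1/k$, and $F\to0$ if $\gamma>1/k$. If $k\log n=d+c\sqrt d+o(\sqrt d)$, then $F\to\Phi(-c)$.
\item[(b)] Let $k=o(d)$. Then $F\to1$ if eventually $n\le k\eee^{(1-\eps)d/k}$, and $F\to0$ if eventually $n\ge k\eee^{(1+\eps)d/k}$.
\item[(c)] Let $k\sim\alpha n$ and $d\sim\beta n$ with $\alpha<\beta<1$. Then $F\to1$ if $\beta>h(\alpha)$, and $F\to0$ if $\beta<h(\alpha)$. If $d=\mu+c\sqrt n+o(\sqrt n)$, then $F\to\Phi(c/s(\alpha))$.
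\end{itemize}
\end{theorem}
\begin{proof}
In each case Corollary~\ref{cor:asympt} gives $\sigma\to\infty$ and $\mu/\sigma\to\infty$. By~\eqref{eq:sandwich}, it suffices to find the limit of
$$
\frac{d-\mu}{\sigma}=\Big(\frac d\mu-1\Big)\frac\mu\sigma.
$$
By the same corollary, the conditions listed for $F\to1$ imply $\liminf d/\mu>1$, so the limit is $+\infty$. Those listed for $F\to0$ imply $\limsup d/\mu<1$, so the limit is $-\infty$. In the critical windows of (a) and (c), the limit is $-c$ and $c/s(\alpha)$, respectively.
\end{proof}

\subsection{Strong thresholds}\label{subsec:strong}

\begin{theorem}[Strong thresholds]\label{theo:strong}
The probability that $C_{n-1,d}$ is not $k$-neighborly is at most $D=\binom nk-\E f_{k-1}$. Moreover, the following statements hold.
\begin{itemize}
\item[(a)] Let $k$ be fixed. If eventually $n\le\eee^{d/(k(\eee+\eps))}$ for some $\eps>0$, then $D=O(n^{-\eta})$ for some $\eta>0$. If eventually $n\ge\eee^{d/(k(\eee-\eps))}$ for some $\eps\in(0,\eee)$, then $D\to\infty$.
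\item[(b)] Let $k\sim\alpha n$ and $d\sim\beta n$ with $0<\alpha<\beta<1$, and let $J$ be given by~\eqref{eq:J}. If $J>0$, then $D=O(\eee^{-\eta n})$ for some $\eta>0$. If $J<0$, then $D\to\infty$.
\end{itemize}
\end{theorem}
\begin{proof}
The first claim is Markov's inequality for the nonnegative integer $\binom nk-f_{k-1}$. By~\eqref{eq:sandwich},
\begin{equation}\label{eq:D}
\binom nk\P[X\ge d+2]\le D\le\binom nk\P[X>d].
\end{equation}

(a) For $x>1$, Proposition~\ref{prop:tail_const} gives
$$
\binom nk\P[X\ge xk\log n]=n^{kx(1-\log x)+o(1)}.
$$
In the first case take $x=\eee+\eps$. Then $d\ge xk\log n$ and the exponent is negative. In the second case take $x$ with $\max\{1,\eee-\eps\}<x<\eee$. Then eventually $d+2\le xk\log n$ and the exponent is positive. Both claims follow from~\eqref{eq:D}.

(b) Since $\binom nk=\frac nk\binom{n-1}{k-1}$, inequality~\eqref{eq:D} gives $q_{d+2}\le D\le n\sum_{j>d}q_j$. If $J<0$, then $q_{d+2}=\eee^{-nJ+o(n)}\to\infty$ by Proposition~\ref{prop:tail_lin}.

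Now let $J>0$. Then $\tau>1$. Otherwise we would have $\beta\log\tau\le\alpha\log\tau$, and the elementary bound $\tau\le(b-1)/(1-a)$ would turn~\eqref{eq:J} into $J\le(1-\alpha)\log(1-a)<0$. So the right-hand side of~\eqref{eq:q} decreases in $j$, and
\[
D\le n^2(1-a)^{-n}(b-1)^k\tau^{-d}=\eee^{-nJ+o(n)}.\qedhere
\]
\end{proof}

\end{document}
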